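\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\title{A short proof of the local kinematic formula\\for polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\rm d}}
\newcommand{\g}{{\bf g}}
\newcommand{\x}{{\bf x}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\SO}{{\rm SO}_d}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\Nor}{Nor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
We derive the kinematic formula for the curvature measures of two polyhedral cones from one symmetry of a linear system, namely the Lagrange conditions for the nearest point in the intersection of the cones. The proof uses no characterization theorem and no auxiliary kinematic formulas, and it also yields the measurability of the integrand.
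\end{abstract}

\section{Introduction}\label{sec1}

Let $C,D$ be closed convex cones in $\R^d$, $d\ge2$, and let $\bt$ be a random rotation whose distribution is the Haar probability measure $\nu$ on $\SO$. How large is $C\cap\bt D$, on average? This question arises in the analysis of convex programs with random data \cite{AB15,ALMT14}. If size is measured by the conic intrinsic volumes $V_k$, the answer is the kinematic formula
\begin{equation}\label{global}
\bE V_k(C\cap\bt D)=\sum_{i=k}^d V_i(C)V_{d+k-i}(D),\qquad k=1,\dots,d.
\end{equation}
Our subject is the following refinement for polyhedral cones. In it, $V_k(C)$ is replaced by the curvature measure $\Phi_k(C,\cdot)$, whose total mass is $V_k(C)$. The definitions are given in Sections \ref{sec2} and \ref{sec3}.

\begin{theorem}\label{main}
For polyhedral cones $C,D\subseteq\R^d$, conic Borel sets $A,B\subseteq\R^d$ and $k\in\{1,\dots,d\}$,
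\begin{equation}\label{local}
\int_{\SO}\Phi_k(C\cap\vartheta D,A\cap\vartheta B)\,\nu(\D\vartheta)=\sum_{i=k}^d\Phi_i(C,A)\,\Phi_{d+k-i}(D,B).
\end{equation}
\end{theorem}

The result is due to Glasauer \cite{Gla95}, who worked on the sphere. He gave one proof through a characterization of the curvature measures (see also \cite[Sect.~6.5]{SW08}) and another through a characterization of the support measures, which Amelunxen \cite{Ame15} streamlined for cones. The spherical Hadwiger theorem, established recently in \cite{Kno26,WW26} and reproved in \cite{Lot26}, is a further characterization. It concerns rotation invariant valuations, so it bears on (\ref{global}) but does not apply directly to (\ref{local}).

A direct proof of (\ref{global}) for polyhedral cones was found by Amelunxen and Lotz \cite{AL17}, and Schneider \cite{Sch17} extended it to Theorem \ref{main}. There, the contribution of a face of $C\cap\vartheta D$ is written as an internal angle times an external angle. Each factor gets a kinematic formula of its own \cite[Thms.~4.1, 4.2]{Sch17}, and a third computation decouples the two factors. Each of these three steps averages twice over a subgroup of $\SO$. Transversality of faces and measurability of the integrand are quoted from other sources.

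The proof below does not form the angles of $C\cap\vartheta D$ at all. Given faces $F$ of $C$ and $G$ of $D$, a point $z$ is projected by the nearest-point map of $C\cap\vartheta D$ into $\relint F\cap\vartheta\relint G$ precisely if
$$ x_1=\vartheta x_3,\qquad z=x_1+x_2+\vartheta x_4 $$
with $x_1\in\relint F$, $x_3\in\relint G$ and with outer normal vectors $x_2$ at $F$ and $x_4$ at $G$. We solve this system in the linear hulls of the four sets, where the cones play no role. For random $\vartheta$ and $z$, a single invariance argument shows that the directions of $x_1,\dots,x_4$ are independent and uniform. The probability that the solution falls into the four sets is therefore the product of their four angles, and these products add up to the right side of (\ref{local}).

The ingredients have earlier sources. The summation over pairs of faces and the use of the stabilizers of their linear hulls come from \cite{AL17}. So does the decomposition of $z$, which serves there, and in \cite[Thm.~4.2]{Sch17}, to treat the external angle, with $x_1$ left unused. Uniqueness of invariant measures on spheres also underlies the characterizations in \cite{Gla95,Ame15}, and the sign-reversal arguments for random linear inequalities \cite{Wen62,AdB81} are a discrete relative of the method. What we add is the observation that $x_1$ is the nearest point itself, so that the joint distribution of the four directions gives the whole formula at once.

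Sections \ref{sec2} and \ref{sec3} contain notation and standard facts, with their short proofs. Theorem \ref{main} is proved in Section \ref{sec4}. Section \ref{sec5}, which is not needed for this, shows that the same argument covers support measures.

\section{Preliminaries}\label{sec2}

We write $\langle\cdot\,,\cdot\rangle$ for the scalar product of $\R^d$, $o$ for the origin and ${\rm O}_d$ for the orthogonal group. Throughout, $\g$ is a standard Gaussian vector in $\R^d$, independent of $\bt$. For a linear subspace $E$, let $\gamma_E$ be the standard Gaussian measure on $E$; this is the unit mass at $o$ if $E=\{o\}$.

The \emph{direction} of $x\ne o$ is $\bar x:=x/\|x\|$, and we put $\bar o:=o$. A set $A$ is \emph{conic} if $\lambda A=A$ for all $\lambda>0$. In this case, $x\in A$ is equivalent to $\bar x\in A$.

\begin{lemma}\label{unique}
If a compact group $K$ acts continuously and transitively on a compact metric space $X$, then any two $K$-invariant Borel probability measures on $X$ coincide.
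\end{lemma}

\begin{proof}
Let $h:X\to\R$ be continuous. By transitivity, the Haar mean of $\kappa\mapsto h(\kappa u)$ over $K$ is the same for all $u\in X$. Integrating over $u$, we see that it equals $\int h\,\D\mu$ for every invariant probability measure $\mu$.
\end{proof}

\begin{lemma}\label{generic}
If $L,M$ are subspaces of dimensions $i,j$, then $\dim(L\cap\bt M)=\max\{0,i+j-d\}$ almost surely.
\end{lemma}

\begin{proof}
By Lemma \ref{unique}, applied to a Grassmannian, $\bt M^\perp$ is distributed as the span of $d-j$ independent copies of $\g$. Adjoin these vectors to $L^\perp$ one at a time. Almost surely, each raises the dimension by one, unless it is already $d$. Hence $\dim(L^\perp+\bt M^\perp)=\min\{d,2d-i-j\}$ almost surely. Now take orthogonal complements.
\end{proof}

\section{Conic curvature measures}\label{sec3}

A polyhedral cone is a set $C=\{x:\langle a,x\rangle\le0\mbox{ for all }a\in S\}$, where $S\subset\R^d$ is finite and possibly empty. Let $\Pi_C(z)$ be the point of $C$ nearest to $z$, and let $\F_k(C)$ be the set of $k$-dimensional faces of $C$. A face $F$ has linear hull $L(F)$, relative interior $\relint F$ and normal cone $N(C,F)\subseteq L(F)^\perp$. Every $x\in C$ lies in $\relint F$ for exactly one face $F$, and for this face
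\begin{gather}
L(F)=(S\cap x^\perp)^\perp,\qquad N(C,F)=\pos(S\cap x^\perp),\label{active}\\
\Pi_C(z)=x\iff z-x\in N(C,F).\label{nearest}
\end{gather}
Here $\pos$ is the positive hull, with $\pos\emptyset=\{o\}$. Indeed, near $x$ the cone $C$ agrees with $x+T$, where $T$ is defined by the inequalities with $a\in S\cap x^\perp$. The largest subspace in $T$ is $L(F)$, and the polar cone of $T$ is $N(C,F)$, so (\ref{active}) follows from Farkas' lemma. The equivalence (\ref{nearest}) is the usual criterion for a nearest point in a convex set.

Let $\skel_kC$ be the union of the sets $\relint F$, $F\in\F_k(C)$. The $k$th \emph{curvature measure} of $C$ assigns to a conic Borel set $A$ the value
\begin{equation}\label{def}
\Phi_k(C,A):=\bP\{\Pi_C(\g)\in A\cap\skel_kC\}.
\end{equation}
By (\ref{nearest}), we have $\Pi_C(\g)\in A\cap\relint F$ if and only if $\g\in(A\cap\relint F)+N(C,F)$. Since the components of $\g$ in $L(F)$ and $L(F)^\perp$ are independent,
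\begin{equation}\label{faces}
\Phi_k(C,A)=\sum_{F\in\F_k(C)}\gamma_{L(F)}(A\cap\relint F)\,\gamma_{L(F)^\perp}(N(C,F)).
\end{equation}

\begin{lemma}\label{lagrange}
Let $F,G$ be faces of polyhedral cones $C,D$, respectively, and let $x\in\relint F\cap\relint G$. Then
\begin{enumerate}
\item[\rm(a)] $x\in\skel_k(C\cap D)$ if and only if $\dim(L(F)\cap L(G))=k$;
\item[\rm(b)] $\Pi_{C\cap D}(z)=x$ if and only if $z-x\in N(C,F)+N(D,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the finite sets $S,S'$ define $C,D$, then $S\cup S'$ defines $C\cap D$. By (\ref{active}), the face of $C\cap D$ with $x$ in its relative interior therefore has linear hull $L(F)\cap L(G)$ and normal cone $N(C,F)+N(D,G)$. This gives (a) and, by (\ref{nearest}), also (b).
\end{proof}

\section{The kinematic formula}\label{sec4}

We begin with a statement about subspaces. Let $L,M\subseteq\R^d$ be subspaces with $\dim L+\dim M>d$, and put
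$$ (E_1,E_2,E_3,E_4):=(L,L^\perp,M,M^\perp). $$
The rotations $\vartheta$ with $L^\perp\cap\vartheta M^\perp=\{o\}$ form an open set $U\subseteq\SO$, and $\nu(U)=1$ by Lemma \ref{generic}. For $\vartheta\in U$ we have the direct sum
\begin{equation}\label{sum}
\R^d=(L\cap\vartheta M)\oplus L^\perp\oplus\vartheta M^\perp .
\end{equation}
Hence, for each $z\in\R^d$ the system
\begin{equation}\label{system}
x_1=\vartheta x_3,\qquad z=x_1+x_2+\vartheta x_4,\qquad x_r\in E_r,
\end{equation}
of $2d$ linear equations in $2d$ unknowns has a unique solution $x_r=x_r(\vartheta,z)$, $r=1,\dots,4$. By Cramer's rule, it is continuous on $U\times\R^d$. We set $\x_r:=x_r(\bt,\g)$.

\begin{theorem}\label{directions}
The quadruple $(\bar\x_1,\dots,\bar\x_4)$ has the same distribution as $(\bar\g_1,\dots,\bar\g_4)$, where the $\g_r$ are independent with distributions $\gamma_{E_r}$. In particular, for conic Borel sets $A_r\subseteq E_r$,
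\begin{equation}\label{product}
\bP\{\x_r\in A_r\mbox{ for }r=1,\dots,4\}=\prod_{r=1}^4\gamma_{E_r}(A_r).
\end{equation}
\end{theorem}

\begin{proof}
Let $X_r$ be the unit sphere of $E_r$, with $X_r:=\{o\}$ if $E_r=\{o\}$, and let $X:=X_1\times\dots\times X_4$. The component of $z$ in a nonzero summand of (\ref{sum}) vanishes only for $z$ in a proper subspace, and the first summand is nonzero. Thus both quadruples lie in $X$ almost surely. We apply Lemma \ref{unique} to the compact group
$$ K:=\{(\alpha,\beta)\in{\rm O}_d\times{\rm O}_d:\ \alpha L=L,\ \beta M=M,\ \det\alpha=\det\beta\}, $$
which acts on $X$ by $(u_1,u_2,u_3,u_4)\mapsto(\alpha u_1,\alpha u_2,\beta u_3,\beta u_4)$.

The action is transitive. Indeed, orthogonal maps of the four spaces $E_r$ can be chosen separately to move $(u_1,\dots,u_4)$ to a given point of $X$. Since $\dim L+\dim M\ge3$, one of $E_1,E_3$ has dimension at least two. If $\det\alpha\ne\det\beta$, we first reflect that space $E_r$ in a hyperplane containing $u_r$.

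Both distributions are invariant. This is clear for the second. For the first, let $(\alpha,\beta)\in K$. Applying $\alpha$ to the equations (\ref{system}), we see that $(\alpha x_1,\alpha x_2,\beta x_3,\beta x_4)$ is the solution for the data $(\alpha\vartheta\beta^{-1},\alpha z)$. Now $(\alpha\bt\beta^{-1},\alpha\g)$ has the same distribution as $(\bt,\g)$, because $\vartheta\mapsto\alpha\vartheta\beta^{-1}$ preserves both $\SO$ and the Haar measure of ${\rm O}_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{generic}, almost every $\vartheta$ satisfies
$$ \dim(L(F)\cap\vartheta L(G))=\max\{0,\dim F+\dim G-d\} $$
for all faces $F$ of $C$ and $G$ of $D$. Fix such a $\vartheta$. Since $k\ge1$, Lemma \ref{lagrange}(a) shows that $\skel_k(C\cap\vartheta D)$ is the disjoint union of the sets $\relint F\cap\vartheta\relint G$ with $\dim F+\dim G=d+k$.

For such a pair $(F,G)$, consider (\ref{system}) with $L=L(F)$, $M=L(G)$, and put
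$$ A_1:=A\cap\relint F,\quad A_2:=N(C,F),\quad A_3:=B\cap\relint G,\quad A_4:=N(D,G). $$
Then $A_r\subseteq E_r$. Lemma \ref{lagrange}(b) and the uniqueness of the solution give
\begin{align*}
\Pi_{C\cap\vartheta D}(z)\in A_1\cap\vartheta A_3
&\iff z\in(A_1\cap\vartheta A_3)+A_2+\vartheta A_4\\
&\iff x_r(\vartheta,z)\in A_r\mbox{ for }r=1,\dots,4.
\end{align*}
So, by (\ref{def}),
$$ \Phi_k(C\cap\vartheta D,A\cap\vartheta B)=\sum_{i=k}^d\ \sum_{F\in\F_i(C)}\ \sum_{G\in\F_{d+k-i}(D)}\bP\{x_r(\vartheta,\g)\in A_r\mbox{ for }r=1,\dots,4\}, $$
where $x_r$ and $A_r$ depend on $(F,G)$. The $x_r$ are continuous, so each term is a measurable function of $\vartheta$ by Fubini's theorem. Hence the left side is $\nu$-integrable. By (\ref{product}), the term belonging to $(F,G)$ has the integral
$$ \gamma_{L(F)}(A\cap\relint F)\,\gamma_{L(F)^\perp}(N(C,F))\cdot\gamma_{L(G)}(B\cap\relint G)\,\gamma_{L(G)^\perp}(N(D,G)). $$
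By (\ref{faces}), the sum of these numbers over $F\in\F_i(C)$ and $G\in\F_{d+k-i}(D)$ is $\Phi_i(C,A)\Phi_{d+k-i}(D,B)$. This proves (\ref{local}).
\end{proof}

\section{Support measures}\label{sec5}

The approach of \cite{Gla95,Ame15} through support measures proves a more general formula than (\ref{local}). This, too, can be read off from Theorem \ref{directions}.

Let $\Nor C$ be the union of the sets $\relint F\times N(C,F)$ over all faces $F$ of $C$. Let $\eta\subseteq\Nor C$ be a Borel set which is \emph{biconic}, that is, invariant under positive scaling of either component. The $k$th \emph{support measure} of $C$ is given by
$$ \Omega_k(C,\eta):=\bP\{\Pi_C(\g)\in\skel_kC,\ (\Pi_C(\g),\g-\Pi_C(\g))\in\eta\}. $$
For a second biconic Borel set $\zeta\subseteq\Nor D$, put
$$ \eta\wedge\vartheta\zeta:=\{(x,y+\vartheta y'):(x,y)\in\eta,\ (\vartheta^{-1}x,y')\in\zeta\}. $$
The formula in question states that, for $k=1,\dots,d$,
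\begin{equation}\label{support}
\int_{\SO}\Omega_k(C\cap\vartheta D,\eta\wedge\vartheta\zeta)\,\nu(\D\vartheta)=\sum_{i=k}^d\Omega_i(C,\eta)\,\Omega_{d+k-i}(D,\zeta).
\end{equation}

To prove it, take $\vartheta$ and $(F,G)$ as in the preceding proof, and write $p:=\Pi_{C\cap\vartheta D}(z)$. Let $\eta_F:=\{(x,y)\in\eta:x\in\relint F\}$, which is a subset of $\relint F\times N(C,F)$, and define $\zeta_G$ likewise. By Lemma \ref{lagrange}(b) and the uniqueness in (\ref{system}), the conditions
$$ p\in\relint F\cap\vartheta\relint G,\qquad(p,z-p)\in\eta\wedge\vartheta\zeta $$
hold if and only if $(x_1,x_2)\in\eta_F$ and $(x_3,x_4)\in\zeta_G$. This is a Borel condition on $(\vartheta,z)$, so the integrand in (\ref{support}) is defined almost everywhere and is measurable. By Theorem \ref{directions}, the condition holds for $(\bt,\g)$ with probability
$$ \bP\{(\g_1,\g_2)\in\eta_F\}\cdot\bP\{(\g_3,\g_4)\in\zeta_G\}. $$
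As in (\ref{faces}), the first factors sum over $F\in\F_i(C)$ to $\Omega_i(C,\eta)$, and the second ones sum over $G\in\F_{d+k-i}(D)$ to $\Omega_{d+k-i}(D,\zeta)$. This gives (\ref{support}).

\end{document}
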